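\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\def\R{\mathbb R}
\def\p{\partial}
\def\f{\frac}
\def\la{\lambda}
\def\o{\omega}
\def\al{\alpha}
\def\g{\gamma}
\def\ka{\kappa}
\def\si{\sigma}
\def\vs{\varsigma}
\def\vp{\varphi}
\def\ve{\varepsilon}
\def\vr{\varrho}
\def\ls{\lesssim}
\def\G{\mathcal G}
\def\cL{\mathcal L}
\def\ty{\tilde y}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{On the optimal range of solvability for semilinear generalized Tricomi equations in mixed type domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}\medskip
We consider $\p_t^2u-t^{2l-1}\Delta u=f(t,x,u)$ on both sides of $\{t=0\}$, with the single datum $u(0,\cdot)\in H^s(\R^n)$, $n\ge2$, and a $C^1$ nonlinearity of growth $|u|^\mu$. For $0\le s<n/2$ we determine, up to one endpoint, when a local solution exists in $C([-T,T],L^{2n/(n-2s)})$. It exists for every $s\ge\f n2-\f4{(2l+1)(\mu-1)}$ below an explicit bound $s^*$, and it can fail to exist below the first index and above the second. This more than doubles the range of $\mu-1$ obtained by Ruan, Witt and Yin, and shows that their statement needs an upper restriction on $s$. We also solve the problem in $C([-T,T],H^s)$ down to the optimal index, which may be negative.

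\medskip
{\bf Keywords:} Generalized Tricomi equation, mixed type equation, critical regularity, Strichartz estimate, trace inequality, nonexistence

{\bf Mathematical Subject Classification:} 35M10, 35L70, 35B33

\section{Introduction}
This paper concerns the problem
\begin{equation}
\left\{\begin{aligned}
&\p_t^2u-t^{2l-1}\Delta u=f(t,x,u),&&(t,x)\in(-T,T)\times\R^n,\\
&u(0,x)=\vp(x),
\end{aligned}\right.\tag{1.1}
\end{equation}
where $l\in\mathbb N$, $n\ge2$, and $\vp\in H^s(\R^n)$ is real, with $s<n/2$. The real function $f$ is $C^1$, vanishes for $x$ outside a compact set $E$, and satisfies
\begin{equation}
|f(t,x,u)|\le C(1+|u|)^\mu,\qquad|\p_uf(t,x,u)|\le C(1+|u|)^{\mu-1}\qquad(|t|\le1).\tag{1.2}
\end{equation}
We take $\mu\ge1$; sublinear growth is included in the case $\mu=1$. A {\it solution} is a function $u$ such that $u$ and $f(t,x,u)$ are locally integrable and the equation holds in distributions. Such a $u$ is $C^1$ in $t$ with values in $\mathcal D'$, so the condition at $t=0$ is meaningful. Set
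$$m=2l-1,\quad k=\f{2l+1}2,\quad\ka=\f1k,\quad\g=\f{1-\ka}2,\quad\al=\f n2-s,\quad p_0=\f n\al,$$
\begin{equation}
s_c=\f n2-\f{2\ka}{\mu-1},\qquad s^*=\f{n\Gamma_0}{n-1},\qquad\Gamma_0=\min\{1,2\ka+\g\},\tag{1.3}
\end{equation}
with $s_c=-\infty$ if $\mu=1$. For $s\ge0$, Theorem 1.1 of Ruan, Witt and Yin [15] asserts local solvability in $C([-T,T],L^{p_0})$ when $\mu<p_0$ and $\mu-1\le p_0/Q_0$, where $Q_0=1+kn$. Under the same hypotheses on $f$ and $\vp$ we prove:

\hd{Theorem 1.1.} {\it Let $0\le s<n/2$.

(i) If $s_c\le s<s^*$, then for every $f$ satisfying (1.2) and every $\vp\in H^s$, problem (1.1) has a solution $u\in C([-T,T],L^{p_0}(\R^n))$ for some $T>0$.

(ii) If $s<s_c$ or $s>s^*$, then there are $f\in C^\infty$ satisfying (1.2) and $\vp\in H^s$ such that (1.1) has no solution in $C([-T,T],L^{p_0}(\R^n))$ for any $T>0$.}

\medskip
The next two results concern all real $s<n/2$. Put
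\begin{equation}
s_*=\max\Big\{-\f\ka\mu,\ -\g,\ s_K\Big\},\qquad s_K=\f{n+1}2\Big(\f12-\f1\mu\Big)-\g.\tag{1.4}
\end{equation}

\hd{Theorem 1.2.} {\it Assume (1.2), $s\ge s_c$ and $s>s_*$. If $s>\ka$, assume also that $f$ is $C^J$ in $(x,u)$, where $J=\lceil s-\ka\rceil$, and that for $i+j\le J$ and $|t|\le1$,
\begin{equation}
|\nabla_x^i\p_u^jf|\le C(1+|u|)^{\mu-j}\ \text{ if }j\le\mu,\qquad\nabla_x^i\p_u^jf=0\ \text{ if }j>\mu.\tag{1.5}
\end{equation}
Then for every $\vp\in H^s$, (1.1) has a solution $u\in C([-T,T],H^s(\R^n))$ for some $T>0$.}

\hd{Theorem 1.3.} {\it Suppose that $f(t,x,u)\le-c|u|^\mu$, with $c>0$, for all $u$ and all $(t,x)$ near the origin. If $s<\max\{s_c,s_*\}$, then for some $\vp\in H^s$ problem (1.1) has no solution in any neighborhood of the origin.}

\hd{Remark 1.1.} {\it The condition $s\ge s_c$ reads $\mu-1\le2p_0/(Q_0-1)$, and $\mu<p_0$ is not needed. For $(n,l,s)=(2,1,0)$ the bound $\mu\le\f32$ of [15] becomes $\mu\le\f73$. For $(n,l,s)=(3,1,1)$ the bound $\mu\le\f{23}{11}$ becomes $\mu\le\f{11}3$. If $n=2$, or $n=3$ and $l\le2$, then $s^*\ge n/2$, so $s\ge s_c$ is necessary and sufficient. In the other cases only $s=s^*$ is left undecided.}

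\hd{Remark 1.2.} {\it Our example for $s>s^*$ has $f$ and $\p_uf$ bounded, so Theorem 1.1 of [15] fails in that range. Its proof uses the $L^p$ boundedness of the hyperbolic propagators for all $1<p<\infty$ ((5.13)--(5.14) in the arXiv version). This holds only for $p$ near $2$.}

\hd{Remark 1.3.} {\it For $\ka<s\le1+\ka$, condition (1.5) only adds $|\nabla_xf|\le C(1+|u|)^\mu$. It holds for every $s$ if $f$ is a polynomial in $u$ with smooth coefficients. By Theorem 1.1(ii) it cannot simply be omitted. The condition $s>s_*$ is automatic for $s\ge0$ (Lemma 3.3). We do not treat the endpoint $s=s_*$.}

\hd{Remark 1.4.} {\it Uniqueness needs a condition on the elliptic side, even for $f=0$: with $\o$ as in \S2, one can add $|D|^{-\ka}\o(t|D|^\ka)g$ for any real $g$ with $\hat g\in C_0^\infty$. As in [15], we cut $f$ off in $t$ and exclude the modes that grow as $t\to-\infty$. This leads to the integral equation (2.3). Our solution is its unique solution in a small ball of the space used in the proof.}

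\medskip
For $s>n/2$ and $f$ supported in $\{t\ge0\}$, problem (1.1) was treated by Beals [3]. Apart from [15], the closest work is [16], on the Cauchy problem in $\{t\ge0\}$; see also [8] and [18]. There the index $s_c$ is reached for $\mu\ge\f{Q_0+2}{Q_0-2}$ (with integer powers when $\mu$ is large), and a larger index is needed for smaller $\mu$. For $n=3$, $l=1$, $\mu=2$ that index is $\f8{33}$, whereas $s_c=\f16$. By Lemma 2.2, the proof of Theorem 1.2 also applies to the Cauchy problem with data in $H^s\times H^{s-\ka}$. Time-weighted Strichartz estimates for the hyperbolic Tricomi operator, aimed at global existence, appear in [6] and [7].

Let us describe the proofs. The elliptic and hyperbolic regions are treated together through one Green operator, built on the function $\la$ used in [15]. At a fixed frequency the propagator is a wave propagator multiplied by $\jb t^{-m/4}$. Keeping all of this decay gives Strichartz estimates in a range wide enough for the critical scheme of Cazenave and Weissler [4]. The passage to inhomogeneous estimates follows [11] and [8]. For Theorem 1.1 we use time-weighted $L^r$ norms, in the manner of Kato [9] and Yagdjian [18]. These alone do not reach $s^*$, because they allow $|u|^\mu$ to concentrate on a thin shell around the light cone. We exclude this by propagating, in addition, the $L^q$ norms of $u$ on all spheres. The number $\f n{n-1}$ in $s^*$ reflects the $L^p$ theory of the wave equation [12], [14]. The nonexistence proof uses test functions as in [2], and Knapp's example.

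The linear estimates are in \S2. Theorem 1.2 is proved in \S3, and solvability in $L^{p_0}$ in \S4. Theorem 1.3 is proved in \S5, and the example for $s>s^*$ is given in \S6. In \S7 we deduce Theorem 1.1.

\section{Some preliminaries and weighted Strichartz estimates}
Write $\cL=\p_t^2-t^m\Delta$, $\phi(t)=\ka|t|^k$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\R^n)}$. We often use $\ka+2\g=1$, $k\g=m/4$ and $\ka\le2/3$. The letter $L$ denotes an arbitrarily large number. Let $\la,\o$ be the solutions of $y''+t^my=0$ on $\R$ with
$$\la(0)=1,\quad\la(-\infty)=0,\qquad\o(0)=0,\quad\o'(0)=1.$$
Then $\la\o'-\la'\o=1$.

\hd{Lemma 2.1.} {\it (i) For $t<0$, $\la=e^{-\phi}a_1$ and $\o=e^\phi a_2$. For $t>0$, the functions $\la,\o,\o'$ are the real parts of $e^{i\phi}a_1$, $e^{i\phi}a_2$, $e^{i\phi}a_3$. Here, for all $j\ge0$,
$$|(t\p_t)^ja_1|\ls\jb t^{-m/4},\quad|(t\p_t)^ja_2|\ls\min\{|t|,\jb t^{-m/4}\},\quad|(t\p_t)^ja_3|\ls\jb t^{m/4}.$$
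(ii) For $\theta\ge1$ and $c_1,c_2\in\R$,
$$\la(\theta)^2+\o(\theta)^2\gtrsim\theta^{-m/2},\qquad\int_\theta^{2\theta}(c_1\la+c_2\o)^2dt\gtrsim\theta^{1-m/2}(c_1^2+c_2^2).$$}

\hd{Proof.} For $t<0$, $\la$ and $\o$ are multiples of $|t|^{1/2}K_{\ka/2}(\phi)$ and $|t|^{1/2}I_{\ka/2}(\phi)$. For $t>0$ they are combinations of $t^{1/2}H^{(1)}_{\ka/2}(\phi)$ and $t^{1/2}H^{(2)}_{\ka/2}(\phi)$. For $|t|\ge1$, (i) follows from the classical asymptotic expansions, which may be differentiated [13, Chapter 7]. For $|t|\le1$ it follows from the smoothness of $\la,\o$ and from $\o(0)=0$.

The first bound in (ii) follows from the Wronskian and $|\la'|+|\o'|\ls\theta^{m/4}$. If $c_1^2+c_2^2=1$, then $c_1\la+c_2\o=t^{-m/4}(A\cos(\phi+B)+O(\phi^{-1}))$ with $A\sim1$. This gives the second bound for large $\theta$. For bounded $\theta$ use compactness. \eop

Put $S(t)=\la(t|D|^\ka)$ and $\G F(t)=\int\G(t,\tau)F(\tau)d\tau$. Here $\G(t,\tau)$ is the Fourier multiplier $|\xi|^{-\ka}G(t|\xi|^\ka,\tau|\xi|^\ka)$, where
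\begin{equation}
G(t,\tau)=\begin{cases}\o(t)\la(\tau),&\tau<\min\{t,0\},\\ \la(t)\o(\tau),&t<\tau<0,\\ \o(t)\la(\tau)-\la(t)\o(\tau),&0<\tau<t,\end{cases}\tag{2.1}
\end{equation}
and $G=0$ otherwise. By Lemma 2.1, the symbol of $\G(t,\tau)$ is a finite sum of terms $e^{-z|\xi|}B(\xi)$ with $|\xi|^j|\nabla^jB|\ls A(|\xi|)$, where
\begin{equation}
\begin{gathered}
A(N)=\min\{|t|,N^{-\ka}\}\jb{N|t|^k}^{-\g}\jb{N|\tau|^k}^{-\g},\\
z=\begin{cases}\pm i\phi(t)\pm i\phi(\tau),&0<\tau<t,\\ \phi(\tau)\pm i\phi(t),&\tau<0<t,\\ |\phi(t)-\phi(\tau)|,&t,\tau<0.\end{cases}
\end{gathered}\tag{2.2}
\end{equation}
Formula (2.1) is variation of constants: $\int GF\,d\tau=\o(t)\int_{-\infty}^t\la F-\la(t)\int_0^t\o F$. Hence, if $F\in L^1(\R^{1+n})$ has compact support, then $u=S\vp+\G F$ satisfies $\cL u=F$ across $t=0$, and $u(0)=\vp$. It therefore suffices to solve
\begin{equation}
u=S\vp+\G\big(1_{[-T,T]}(t)f(t,x,u)\big).\tag{2.3}
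\end{equation}

Call $(q,b,y)$ {\it admissible} if $2\le q<\infty$, $2\le b<\infty$ and
$$0<y<\g+\min\Big\{\f1q,\ \f{n-1}2\Big(\f12-\f1b\Big)\Big\}.$$
Write $\|v\|_{q,b,y}=\||t|^{ky}v\|_{L^q(dt/|t|;L^b)}$.

\hd{Lemma 2.2.} {\it Let $(q,b,y)$ be admissible, let $Z=\la$ or $Z=\o1_{t>0}$, and let $\hat g$ be supported in $\{\f12\le|\xi|\le2\}$. Then $\|Z(t|D|^\ka)g\|_{q,b,y}\ls\|g\|_2$.}

\hd{Proof.} On $t\le1$ use Bernstein's inequality, $y>0$, and the exponential decay of $\la$. For $t\ge1$, Lemma 2.1 gives $\|Z(t|D|^\ka)g\|_b\ls t^{-k\g}\sum_\pm\|e^{\pm i\phi(t)|D|}g\|_b$. Choose $q_1\in(2,\infty]$ with $q_1\ge q$ and $y-\g<\f1{q_1}\le\f{n-1}2(\f12-\f1b)$. For such exponents the Strichartz estimate $\|e^{i\zeta|D|}g\|_{L^{q_1}(d\zeta;L^b)}\ls\|g\|_2$ holds [10]. Substitute $\zeta=\phi(t)$ and apply H\"older's inequality with respect to $d\zeta/\zeta$. The remaining factor $\zeta^{y-\g-1/q_1}$ is a negative power, so it lies in every $L^p([\ka,\infty),d\zeta/\zeta)$. \eop

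Let $B^\vs_b$ denote the Besov space $B^\vs_{b,2}$ if $\vs>0$, and $L^b$ if $\vs=0$. On $[-T,T]$, with $T\le1$, set
$$\|u\|_{X^\vs}=\||t|^{ky}u\|_{L^q(dt/|t|;B^\vs_b)},\qquad\|F\|_{Y^\vs}=\||t|^{1-k\ty}F\|_{L^2(dt/|t|;B^\vs_a)}.$$

\hd{Theorem 2.3.} {\it Let $(q,b,y)$ and $(2,a',\ty)$ be admissible, with $q>2$, $y+\ty\le\ka$ and
\begin{equation}
n\Big(\f12-\f1b\Big)-y=\si,\qquad n\Big(\f1a-\f12\Big)-\ty=\ka-\si.\tag{2.4}
\end{equation}
Then for $\vs\ge0$, uniformly in $T\le1$,
$$\|S\vp+\G F\|_{C([-T,T],H^{\si+\vs})}+\|S\vp+\G F\|_{X^\vs}\ls\|\vp\|_{H^{\si+\vs}}+\|F\|_{Y^\vs}.$$}

\hd{Proof.} Let $\|\cdot\|_*$ be the $Y^0$ norm on the whole line. It is dual to $\|\cdot\|_{2,a',\ty}$. We first show that, for $F$ with frequencies in $\{\f12\le|\xi|\le2\}$,
\begin{equation}
\|\G F\|_{L^\infty L^2}+\|\G F\|_{q,b,y}\ls\|F\|_*.\tag{2.5}
\end{equation}

By Lemma 2.2 and duality, $\|\int Z(\tau|D|^\ka)F(\tau)d\tau\|_2\ls\|F\|_*$. For $t>0$, this gives the $L^\infty L^2$ bound. With Lemma 2.2 again, it also gives the second bound for the part $\tau<0$, and for the part $\tau>0$ without the restriction $\tau<t$. The Christ--Kiselev lemma [5] states that an integral operator bounded from $L^2$ to $L^q$, $q>2$, stays bounded when restricted to $\tau<t$. This proves (2.5) for $t>0$.

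For $t,\tau<0$ we have $|\phi(t)-\phi(\tau)|\ge|t-\tau|-1$. By (2.2) and Bernstein's inequality, the norm of $\G(t,\tau)$ from $L^a$ to $L^2\cap L^b$ is $\ls\jb t^{-m/4}\jb\tau^{-m/4}e^{-|t-\tau|/2}$. Divide the negative axis into the intervals $[-i-1,-i]$. In the norms of (2.5), the block from the $j$th interval to the $i$th has norm
$$\ls\jb i^{ky-m/4}\jb j^{k\ty-1/2-m/4}e^{-|i-j|/2}\ls e^{-|i-j|/4},$$
because $ky+k\ty\le1\le(m+1)/2$. This matrix is bounded on $\ell^2\subset\ell^q$, so (2.5) follows.

Let $P_N$, $N=1,2,4,\dots$, be an inhomogeneous Littlewood--Paley decomposition. Rescaling $(t,x)\to(N^\ka t,Nx)$ and using (2.4), we obtain for $u=S\vp+\G F$ and $N\ge2$
$$N^\si\|P_Nu\|_{L^\infty L^2}+\|P_Nu\|_{q,b,y}\ls N^\si\|P_N\vp\|_2+\|P_NF\|_*.$$
For $N=1$ this holds on $[-T,T]$ by Bernstein's inequality, since the symbols are bounded and $Y^0\subset L^1L^a$. Multiply by $N^\vs$ and sum in $\ell^2$, using Minkowski's inequality. For $\vs=0$ use also $B^0_{b,2}\subset L^b$ and $L^a\subset B^0_{a,2}$. Each $P_Nu$ is continuous in $L^2$, and the series converges uniformly in $H^{\si+\vs}$. \eop

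\section{Solvability of (1.1) in $H^s$}
We work under the hypotheses of Theorem 1.2. If $\mu=1$ we increase $\mu$ slightly, so we may assume $\mu>1$. Note that $s\ge s_c$ means $(\mu-1)\al\le2\ka$. Put $\si=\min\{s,\ka\}$, $\vs=s-\si$ and $q=2\mu$.

\hd{Lemma 3.1.} {\it There are exponents $a,b,y,\ty$ as in Theorem 2.3 such that $y<\al$, $\ty\le\ka-\mu y$ and, with $n/r=\al-y$,
\begin{equation}
\f{\mu-1}r+\f1b\le\f1a.\tag{3.1}
\end{equation}}

\hd{Proof.} Let
$$y_1=\f{2n\g+(n-1)\si}{n+1},\qquad y_*=\min\Big\{y_1,\f\ka\mu,\al\Big\}.$$
Since $\si>-\g$ and $\si>-\ka/\mu$, we have $y_*>\max\{0,-\si\}$. Take $y<y_*$ close to $y_*$, and set
$$\ty=\max\{\ve,\ (\mu-1)\al-\ka-\mu y\},\qquad0<\ve<\min\{\g,\ka-\mu y\}.$$
Define $a,b$ by (2.4). Then $\ty\le\ka-\mu y$, $a<2$ and $2<b<\infty$. Inequality (3.1) is equivalent to $\ty\ge(\mu-1)\al-\ka-\mu y$, so it holds.

The inequality $y<y_1$ is equivalent to $y<\g+\f{n-1}2(\f12-\f1b)$. Also $y<\ka/\mu\le\g+1/q$. Thus $(q,b,y)$ is admissible.

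If $\ty<\g$, then $\ka-\si+\ty<\ka+2\g\le n/2$. So $a>1$, and $(2,a',\ty)$ is admissible. This covers the cases $\ty=\ve$, $y_*=\ka/\mu$ and $y_*=\al$.

In the remaining case $y_*=y_1$, and (3.1) is an equality. As $\mu>1$, we may assume $\mu y>y_1$. Then $\ty<\ka-y_1$, and since $\ka\le2n\g$,
$$(n+1)\ty<(n+1)\ka-2n\g-(n-1)\si\le2n\g+(n-1)(\ka-\si).$$
This says that $\ty<\g+\f{n-1}2(\f1a-\f12)$. Moreover $\ty<\ka\le\g+\f12$. It remains to check $a>1$. If $s>\ka$, then $n/a=n/2+\ty<n$. If $s\le\ka$, then $r=b$ and $1/a=\mu/b$. As $y\to y_1$,
$$\f12-\f1b\to\f{2(\g+s)}{n+1}>\f12-\f1\mu,$$
because $s>s_K$. Hence $\mu/b<1$. \eop

Since $n/b-n/r=\vs$ and $r\ge2$, we have $B^\vs_b\subset L^r$. We abbreviate $f(t,\cdot,u)$ to $f(u)$.

\hd{Lemma 3.2.} {\it Uniformly for $|t|\le1$,}
\begin{align}
\|f(u)-f(v)\|_a&\ls(1+\|u\|_r+\|v\|_r)^{\mu-1}\|u-v\|_b,\tag{3.2}\\
\|f(u)\|_{B^\vs_a}&\ls(1+\|u\|_{B^\vs_b})^\mu.\tag{3.3}
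\end{align}

\hd{Proof.} Estimate (3.2), and (3.3) for $\vs=0$, follow from (1.2), (3.1) and H\"older's inequality on $E$.

Let $\vs>0$, so that $J=\lceil\vs\rceil$. A derivative of $f(v)$ of order at most $J$ is a sum of terms $(\nabla_x^i\p_u^jf)(v)\nabla^{d_1}v\cdots\nabla^{d_j}v$, with $d_h\ge1$ and $d=\sum d_h\le J$. By (1.5), only $j\le\mu$ occurs. The Gagliardo--Nirenberg inequality gives
$$\|\nabla^{d_h}v\|_{p_h}\ls\|v\|_r^{1-d_h/d}\|\nabla^dv\|_b^{d_h/d},\qquad\f1{p_h}=\f{1-d_h/d}r+\f{d_h/d}b.$$
By H\"older's inequality on $E$ and (3.1),
\begin{equation}
\|f(v)\|_{W^{J,a}}\ls(1+\|v\|_r)^{\mu-1}(1+\|v\|_{W^{J,b}}).\tag{3.4}
\end{equation}
If $\vs=J$, this proves (3.3), because $B^J_{b,2}\subset W^{J,b}$ and $W^{J,a}\subset B^J_{a,2}$. If $\vs<J$, let $u_N=\sum_{M\le N}P_Mu$. By (3.2) and (3.4),
$$\|P_Nf(u)\|_a\ls(1+\|u\|_r)^{\mu-1}\Big(N^{-J}+\sum_M\min\{1,(M/N)^J\}\|P_Mu\|_b\Big).$$
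Multiply by $N^\vs$ and sum in $\ell^2$, using $0<\vs<J$. \eop

\hd{Proof of Theorem 1.2.} Equip the ball $\{\|u\|_{X^\vs}\le\delta\}$ with the metric of $X^0$. It is complete by Fatou's lemma. We have $|t|^{1-k\ty}\le|t|^{k\mu y}$ for $|t|\le1$, and $q=2\mu$. So Lemma 3.2 and H\"older's inequality in $t$ give, on this ball,
$$\|f(u)\|_{Y^\vs}\ls(T^{ky}+\delta)^\mu,\qquad\|f(u)-f(v)\|_{Y^0}\ls(T^{ky}+\delta)^{\mu-1}\|u-v\|_{X^0}.$$
Since $q<\infty$, $\|S\vp\|_{X^\vs}\to0$ as $T\to0$. Choose $\delta$ small, and then $T$ small. By Theorem 2.3, the right side of (2.3) is a contraction of the ball, and its fixed point belongs to $C([-T,T],H^s)$. Finally $u\in L^1L^b$ and $f(u)\in L^1L^a$, so $u$ is a solution. \eop

\hd{Lemma 3.3.} {\it If $\mu>2$ and $s_K\ge s_c$, then $n=2$, $l=1$ and $s_K<-\f1{12}$. Consequently, $s\ge\max\{0,s_c\}$ implies $s>s_*$.}

\hd{Proof.} The difference $s_c-s_K=\f{n-1}4+\g+\f{n+1}{2\mu}-\f{2\ka}{\mu-1}$ increases with $n$ and $l$. Since $\f1{\mu-1}<\f2\mu$, it is positive for $(n,l)=(3,1)$ and $(2,2)$. For $(n,l)=(2,1)$ it equals $\f{5\mu^2-3\mu-18}{12\mu(\mu-1)}$, which is positive for $\mu\ge\f94$. For $\mu<\f94$ we have $s_K=\f7{12}-\f3{2\mu}<-\f1{12}$. The last claim follows, since $s_*<0$ when $\mu\le2$. \eop

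\section{Solvability of (1.1) in $L^{p_0}$}
\hd{Theorem 4.1.} {\it Assume (1.2), $\ka<s<n/2$ and $s_c\le s<s^*$. Then for every $\vp\in H^s$, (1.1) has a solution in $C([-T,T],L^{p_0})$ for some $T>0$.}

\medskip
Increasing $\mu$, we may assume $(\mu-1)\al=2\ka$. Then $s>\ka$ gives $\mu+1<p_0$. We will choose parameters
$$0<\beta<\min\Big\{\g,\al,\f\ka\mu\Big\},\quad\f nr=\al-\beta,\quad2<q\le\f{n-1}nr,\quad\nu=\f{n-1}q-\f nr\ge0.$$
Define
\begin{equation}
\tn v_t=\|v\|_r+\operatorname*{ess\,sup}_\Sigma\ \max\{\vr,|t|^k\}^{-\nu}\|v\|_{L^q(\Sigma)},\tag{4.1}
\end{equation}
where $\Sigma$ runs over all spheres in $\R^n$ and $\vr$ is the radius of $\Sigma$. If $\tn g_\tau\le1$, the $L^q$ mean of $g$ over a sphere of radius $\vr$ is bounded by a constant times
$$M(\vr)=\vr^{-n/r}\max\{1,|\tau|^k/\vr\}^\nu.$$
Put $\Lambda(a,p)=\f{n-1}2+\f1a-\f np$.

\hd{Lemma 4.2.} {\it Let $\hat K(\xi)=e^{i\zeta|\xi|}b(\xi/N)$, where $\zeta\in\R$ and $b$ lies in a bounded subset of $C_0^\infty(\{\f12\le|\xi|\le2\})$. Put $R=\max\{|\zeta|,1/N\}$, and let $\varpi=1$ or $\varpi=\jb{\operatorname{dist}(x,\Sigma)/R}^{-L}$. Suppose that
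$$a\le p,\qquad\vartheta=1-\f1a-\f1p\ge0,\qquad0\le\mu_2\le q\vartheta,\qquad g\ge0,\quad\tn g_\tau\le1.$$
Then
$$\|\varpi\,K*(g^{\mu_2}v)\|_p\ls(NR)^{\Lambda(a,p)}R^{\f np-\f na}M(R)^{\mu_2}\|\varpi v\|_a.$$
If $\mu_2=0$, no assumption on $g$ is needed.}

\hd{Proof.} Stationary phase [17] gives, for every $L'$,
$$|K(x)|\ls N^n(NR)^{-\f{n-1}2}\jb{N(|x|-|\zeta|)}^{-L'}.$$
The function $|K(x)|\jb{x/R}^L$ obeys the same bound, and $\varpi(x)\ls\varpi(x')\jb{(x-x')/R}^L$. We claim that, for $h=g^{\mu_2/\vartheta}$,
\begin{align*}
\|\varpi K*v\|_2&\ls\|\varpi v\|_2,\\
\|\varpi K*v\|_\infty&\ls(NR)^{\f{n+1}2}R^{-n}\|\varpi v\|_1,\\
\|\varpi K*(hv)\|_\infty&\ls(NR)^{\f{n-1}2}M(R)^{\mu_2/\vartheta}\|\varpi v\|_\infty.
\end{align*}
For the first bound, note that $\int_{|x|>2R}|K|\jb{x/R}^Ldx\ls1$. So $K1_{|x|\le2R}$ has a bounded Fourier transform, and we apply Plancherel's theorem on cubes of side $R$. The second bound is immediate. For the third use polar coordinates. As $\mu_2/\vartheta\le q$, the integral of $h$ over a sphere of radius $\vr$ is $\ls\vr^{n-1}M(\vr)^{\mu_2/\vartheta}$, which is a nondecreasing doubling function of $\vr$.

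Now interpolate the three bounds, with change of weight, in the proportions $\f2p$, $\f1a-\f1p$ and $\vartheta$. If $\vartheta=0$, only the first two are used. \eop

We require, for each $p\in\{r,p_0,q\}$, an exponent $a$ such that
\begin{gather}
\f1p\le\f1a\le1-\f1p,\qquad\mu\le\f ra+q\Big(1-\f1a-\f1p\Big),\tag{4.2}\\
\Gamma<1,\qquad\Gamma+\mu\beta<2\ka+\g.\tag{4.3}
\end{gather}
In the two cases $p=r$ and $p=p_0$ we set $\Gamma=\Lambda(a,p)$ and require $r/a\le\mu$. In the case $p=q$ we set $\Gamma=\Lambda(a,q)+1/q$ and require that $r/a\le\mu$ or $a=q$. We also require
\begin{equation}
(n-1)(\mu-1)<2q.\tag{4.4}
\end{equation}
In the {\it reduced scheme} we omit the second term of (4.1), the case $p=q$ and condition (4.4), and we take $a=r/\mu$.

\hd{Lemma 4.3.} {\it Suppose that these requirements hold, in the full or in the reduced scheme. Let $F$ have compact support and satisfy $|F|\le g^\mu$. Assume $|\tau|^{k\beta}\tn{g(\tau)}_\tau\le\ve(|\tau|)$, with $\ve$ bounded and nondecreasing. Then
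\begin{equation}
\|\G F(t)\|_{p_0}+|t|^{k\beta}\tn{\G F(t)}_t\le\int_\R\Theta(\tau)\,\ve(|t\tau|)^\mu d\tau\tag{4.5}
\end{equation}
for a fixed $\Theta\in L^1(\R)$. Moreover, $\G F$ is continuous in $L^{p_0}$ for $t\ne0$.}

\hd{Proof.} The statement is invariant under $g\mapsto c^{k\al}g(ct,c^kx)$, with $F$ scaled like $g^\mu$. So let $|t|=1$. Decompose $\G(t,\tau)$ by (2.2) and into dyadic frequencies $N\in2^{\mathbb Z}$. Write $z_1=\operatorname{Re}z$. Each piece is $A(N)\jb{Nz_1}^{-L}$ times convolution with a kernel $K$ as in Lemma 4.2, where $\zeta=-\operatorname{Im}z=O(1)$.

Let $\mu_1=\min\{\mu,r/a\}\ge1$ and $\mu_2=\mu-\mu_1$. Then $F=g^{\mu_2}v$ with $|v|\le g^{\mu_1}$, and $\mu_2\le q\vartheta$ by (4.2).

\hd{Step 1. One piece.} Fix $\tau$ and normalize $\tn{g(\tau)}_\tau=1$. We claim that each piece contributes at most a constant times
\begin{equation}
T_N(\tau)=A(N)\jb{Nz_1}^{-L}(NR)^\Gamma R^{-d}\max\{1,|\tau|^k/R\}^{\nu\mu_2}\tag{4.6}
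\end{equation}
to the corresponding norm in (4.5). Here $d=\mu n/r-\al$ for $p=p_0$, and $d=(\mu-1)n/r$ in the other two cases.

For $p=r$ and $p=p_0$ this is Lemma 4.2 with $\varpi=1$, since $\|v\|_a\le1$.

For $p=q$, fix a sphere $\Sigma$ of radius $\vr$. If $w$ has frequencies $\ls N$, then $|w|^q\ls\psi_N*|w|^q$ with $\psi_N=N^n\jb{Nx}^{-L'}$. Integrating over $\Sigma$, and using $R\ge1/N$ and $\nu\le(n-1)/q$, we get
$$\|w\|_{L^q(\Sigma)}\ls N^{1/q}\min\{1,N\vr\}^\nu\|\varpi w\|_q.$$
There is $\theta\in[0,1]$ with $\f1a=\f\theta q+\f{\mu_1-\theta}r$. Indeed, take $\theta=0$ if $r/a\le\mu$; otherwise $a=q$ and $1\le\mu_1<r/q$. H\"older's inequality and polar coordinates about the center of $\Sigma$ give
$$\|\varpi v\|_a\le\|\varpi g\|_q^\theta\ls\big(R^{1/q}\max\{\vr,R,|\tau|^k\}^\nu\big)^\theta.$$
Combine these two bounds with Lemma 4.2. After $(NR)^\Gamma$ is factored out, the total power of $R$ is $(1-\theta)\nu-d$. We thus obtain (4.6) multiplied by
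$$\min\{1,N\vr\}^\nu\max\{\vr,R,|\tau|^k\}^\nu\ls\max\{\vr,1\}^\nu\jb{Nz_1}^\nu.$$
Here we used $R\ls\max\{1,1/N\}$ and $|\tau|^k\ls1+z_1$. As $L$ is arbitrary, the claim follows.

\hd{Step 2. Summation.} We must show that $|\tau|^{-k\mu\beta}\sum_NT_N(\tau)$ is integrable. We have $d\ge2\ka-\mu\beta>0$. By (4.4), $d+\nu\mu_2\le(\mu-1)(n-1)/q<2$. In the reduced scheme, $\mu_2=0$ and $d\le2\ka<2$. For $|\tau|\le2$ and $N\le1$ we have $T_N\ls N^d$, which is summable. There remain three regions.

(a) $|\tau|\le\f12$, $N\ge1$. If $t=-1$, then $z_1\sim1$ and $T_N$ decreases rapidly. If $t=1$, then $R\sim1$ and $T_N\ls N^{\Gamma-\ka-\g}\jb{N|\tau|^k}^{-\g}$. Since $\Gamma<1=\ka+2\g$, the sum is $\ls|\tau|^{-k(\Gamma-\ka-\g)_+}\log(1/|\tau|)$. Its product with $|\tau|^{-k\mu\beta}$ is integrable, by (4.3) and $\mu\beta<\ka$.

(b) $\f12\le|\tau|\le2$, $N\ge1$. Here $A(N)\sim1/N$, $R\ls1$ and $|z|\gtrsim|t-\tau|$. Choose $d_1\in(1,2)$ with $d_1\ge d+\nu\mu_2$. Then $T_N\ls N^{d_1-1}\jb{N|z|}^{\Gamma-d_1}$. Since $\Gamma<1$, the sum is $\ls|t-\tau|^{1-d_1}$, which is integrable.

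(c) $\tau\le-2$. Here $z_1\gtrsim|\tau|^k$, so $T_N\ls N^d\jb{N|\tau|^k}^{-L}$. The sum is $\ls|\tau|^{-kd}$, and $kd+k\mu\beta\ge2$.

This proves (4.5). Each dyadic piece of $\G F$ is continuous in $L^{p_0}$. By the same bounds, their series converges locally uniformly for $t\neq0$. \eop

\hd{Lemma 4.4.} {\it The parameters can be chosen so that Lemma 4.3 applies. The full scheme is used only when $s>\f12$.}

\hd{Proof.} Recall that $(n-1)s/n=(n-1)(\f12-\f1{p_0})<\Gamma_0$. Note that $\Gamma_0=1$ if $l=1$, and $\Gamma_0\ge\f12+\ka$ if $l\ge2$.

\hd{Case 1.} $(n-1)s+2\ka<n\Gamma_0$.

Use the reduced scheme with small $\beta$. As $\beta\to0$, we have $1/a+1/p\to(\mu+1)/p_0<1$ and $\Gamma\to((n-1)s+2\ka)/n<\Gamma_0$. Also $a<p_0$ for small $\beta$. This case includes $n=2$, $l\ge2$.

\hd{Case 2.} $n=2$, $l=1$.

Now $\al<\f13$ and $\mu>5$, so $\ka/\mu<\min\{\g,\al/2\}$. Use the reduced scheme with $\beta$ slightly below $\ka/\mu$. At $\beta=\ka/\mu$ we have $1/a=(\al+\ka)/2\in(1/p_0,1/2)$, and
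$$\Gamma\le\f12+\f{\al+\ka}2-(\al-\beta)<\f{1+\ka}2=\ka+\g.$$
Hence (4.2) and (4.3) hold.

\medskip
From now on $n\ge3$ and $(n-1)s+2\ka\ge n\Gamma_0$. We claim that
\begin{equation}
s>\f12,\qquad s\ge2\ka-\f12,\qquad2s\ge2\ka+\f\al{n-1}.\tag{4.7}
\end{equation}
If $l\ge2$, then $s>\f12+\ka$ and $\f\al{n-1}<\f12$, which suffices. If $l=1$, then $s\ge1-\f1{3(n-1)}\ge\f56$, and
$$\f\al{n-1}\le\f12-\f1{3(n-1)}\le\f23-\f2{3(n-1)}\le2s-2\ka.$$
Put $q_0=(n-1)/\al>2$.

\hd{Case 3.} $\f{n-1}2-\f{n-2}{q_0}<\Gamma_0$.

Take $\beta$ small and $q=(n-1)r/n$. Then $q\le p_0$, and (4.4) holds. Let
$$\f1a=\max\Big\{\f1p,\ \f{\mu-q+q/p}{r-q}\Big\}.$$
This gives $a\le p$ and the last inequality of (4.2).

If $a=p$, then as $\beta\to0$ the number $\Gamma$ tends to $(n-1)s/n$ or to $\f{n-1}2-\f{n-2}{q_0}$. Both are less than $\Gamma_0$, and the other requirements are clear.

If $a<p$, then $\mu=r/a+q\vartheta$, where $\vartheta=\f{r(1-1/p)-\mu}{r-q}$. The third inequality of (4.7) says that $\mu\le p_0-\f n{n-1}$. Hence $\mu\le r(1-1/q)$, so $\vartheta\ge0$ and $r/a\le\mu$. Finally,
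$$\Gamma\le\Lambda(a,p)+\f1p=\f{\mu n}r-\f{n-1}2=2\ka+\f12-s-\mu\beta,$$
and (4.3) follows from (4.7).

\hd{Case 4.} $\f{n-1}2-\f{n-2}{q_0}\ge\Gamma_0$.

Define $q_1\in(2,q_0]$ by $\f{n-1}2-\f{n-2}{q_1}=\Gamma_0$, and let $\chi=p_0/q_1$. From $q_1\le q_0$ and $s<s^*$ we get $\f n{n-1}\le\chi<\f{n-1}{n-2}\le2$. We claim that
\begin{equation}
\mu<\chi+q_1-2\le1+q_1-2/\chi.\tag{4.8}
\end{equation}
The second inequality holds because $1\le\chi\le2$. For the first, we have
$$\f{n-2}{q_1}(\mu-1)<\f{2\ka(n-1)}n,\qquad\f{n-2}{q_1}(\chi+q_1-3)\ge\f{n-1-2\Gamma_0}{2(n-1)}+2\Gamma_0-1.$$
If $l\ge2$, use $2\Gamma_0-1\ge2\ka$. If $l=1$, then $n\ge4$, and we use $1+\f{n-4}{3n}\le1+\f{n-3}{2(n-1)}$. This proves (4.8).

Take $q$ slightly below $q_1$, then $\beta$ small, and $a=p$ in all three cases. Then (4.8) gives (4.2). Condition (4.3) follows from $q<q_1$ and $s<s^*$. Lastly, $(n-1)(\mu-1)/q_1=2\ka\chi(n-1)/n\le\f{16}9$ gives (4.4). \eop

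\hd{Proof of Theorem 4.1.} Let $X$ be the Banach space of functions on $[-T,T]\times\R^n$ for which $|t|^{k\beta}\tn{u(t)}_t$ is essentially bounded and tends to $0$ as $t\to0$.

Since $0<\beta<\g$, Lemma 2.1 and dominated convergence give $|t|^{k\beta}\|S(t)\vp\|_{\dot H^{s+\beta}}\to0$ as $t\to0$. We have $\dot H^{s+\beta}\subset L^r$. For $s>\f12$, Adams' trace inequality [1, \S7.2] gives
$$\|v\|_{L^{(n-1)r/n}(\Sigma)}\ls\|v\|_{\dot H^{s+\beta}}$$
uniformly over all spheres. By H\"older's inequality on $\Sigma$, it follows that $\tn v_t\ls\|v\|_{\dot H^{s+\beta}}$. Hence $\|S\vp\|_X+\|1_E\|_X\to0$ as $T\to0$.

Let $\|u\|_X,\|v\|_X,\|1_E\|_X\le\delta$ and $\eta=\|u-v\|_X/\delta>0$. By (1.2),
$$|f(u)|\ls(1_E+|u|)^\mu,\qquad|f(u)-f(v)|\ls\eta\,\big(1_E+|u|+|v|+|u-v|/\eta\big)^\mu.$$
Lemma 4.3 and dominated convergence show that $\G f(u)\in X$, and that
$$\|\G f(u)\|_X\ls\delta^\mu,\qquad\|\G(f(u)-f(v))\|_X\ls\delta^{\mu-1}\|u-v\|_X.$$
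So for small $\delta$ and $T$, (2.3) has a unique solution with $\|u\|_X\le\delta$. It satisfies $f(u)\in L^1L^{r/\mu}$. By Lemma 4.3, $\G f(u)$ is continuous in $L^{p_0}$ for $t\ne0$, and it tends to $0$ in $L^{p_0}$ as $t\to0$. Since $S\vp\in C(\R,H^s)$, the proof is complete. \eop

\section{Nonexistence of solutions below the critical index}
\hd{Proof of Theorem 1.3.} Let $u$ be a solution near the origin, and put $F=f(t,x,u)$. Near the origin $F\in L^1$, and therefore $u\in L^\mu$. Let $\Psi$ have small compact support in one of the half-spaces $\{\pm t\ge0\}$, be smooth there, and vanish at $t=0$. With $\zeta=\pm\p_t\Psi(\pm0,\cdot)$, integration by parts in that half-space gives
\begin{equation}
\jb{\vp,\zeta}=\iint(\Psi F-u\,\cL\Psi)\,dxdt.\tag{5.1}
\end{equation}
Below, $\eta(t)$ and $\chi(x)$ are nonnegative cutoff functions equal to $1$ near $0$.

\hd{Case 1.} $-\g\le s<s_c$.

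Choose $d$ with $\f{2\ka}{\mu-1}<d<\al$. Then $d<n$, and $\vp=\chi(x)|x|^{-d}\in H^s$. For $t\le0$ and small $\theta>0$, let
$$\Psi=|t|\,\eta(t/\theta)^L\chi(x/\theta^k)^L,\qquad L\ge2\mu'.$$
Then $|\cL\Psi|\ls\theta^{-2}|t|(\eta\chi)^{L-2}$. By (5.1), $F\le-c|u|^\mu$ and Young's inequality,
$$\theta^{k(n-d)}\ls\jb{\vp,\zeta}\ls\iint|\cL\Psi|^{\mu'}\Psi^{1-\mu'}\ls\theta^{kn-\f2{\mu-1}}.$$
This is impossible as $\theta\to0$.

\medskip
In the other cases we show that every neighborhood of the origin supports functions $\Psi$ for which
\begin{equation}
\|\zeta\|_{H^{-s}}\big/\big(\|\Psi\|_{L^\infty}+\|\cL\Psi\|_{L^{\mu'}}\big)\tag{5.2}
\end{equation}
is arbitrarily large. This suffices. Indeed, take $\Psi_j$ with supports shrinking to the origin and with (5.2) tending to infinity. By the uniform boundedness principle, there is a real $\vp\in H^s$ for which $|\jb{\vp,\zeta_j}|/(\|\Psi_j\|_{L^\infty}+\|\cL\Psi_j\|_{L^{\mu'}})$ is unbounded. This contradicts (5.1) for any solution with datum $\vp$.

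\hd{Case 2.} $s<-\ka/\mu$.

For $t\le0$ take $\Psi=|t|\eta(N^\ka t)\chi(x)e^{iNx_1}$. Then $|\cL\Psi|\ls N^\ka1_{|t|\ls N^{-\ka}}$, so the denominator in (5.2) is $\ls N^{\ka/\mu}$. The numerator is $\sim N^{-s}$.

\hd{Case 3.} $s<-\g$, or $\mu>2$ and $s_c\le s<s_K$.

Let $Q$ be a box centered at $Ne_1$. In the first case it is a unit cube. In the second it has sides $N\times N^{1/2}\times\dots\times N^{1/2}$. Let $|Q|\hat\zeta_N$ be a fixed bump function rescaled to $Q$. For $t\ge0$ put
$$v=|D|^{-\ka}\o(t|D|^\ka)\zeta_N,\qquad\Psi=\eta(t)\chi(x)v.$$
For $0\le t\le1$, the factor $e^{\pm i\phi(t)(|\xi|-\xi_1)}$ has bounded derivatives after $Q$ is rescaled to a unit cube. By Lemma 2.1, for $1\le p\le\infty$,
$$\|v\|_p+N^{-1}\|\nabla v\|_p\ls N^{-\ka}\jb{N^\ka t}^{-m/4}|Q|^{-1/p},\qquad\|\p_tv\|_p\ls N^\g|Q|^{-1/p}.$$
Since $\cL v=0$, we have $|\cL\Psi|\ls|v|+|\p_tv|+t^m|\nabla v|$. Hence
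$$\|\Psi\|_{L^\infty}\ls N^{-\ka},\qquad\|\cL\Psi\|_{L^{\mu'}}\ls N^\g|Q|^{-1/\mu'}.$$
Pairing $\zeta=\chi\zeta_N$ with $\bar\zeta_N$ gives $\|\zeta\|_{H^{-s}}\gtrsim N^{-s}|Q|^{-1/2}$.

For the cube, (5.2) is $\gtrsim N^{-s-\g}\to\infty$. For the second box, $|Q|=N^{(n+1)/2}$, and Lemma 3.3 gives $n=2$, $l=1$ and $s<-\f1{12}$. So (5.2) is $\gtrsim\min\{N^{s_K-s},N^{-s-1/12}\}\to\infty$.

The three cases cover all $s<\max\{s_c,s_*\}$. \eop

\section{Loss of $L^{p_0}$ regularity in the degenerate hyperbolic region}
\hd{Theorem 6.1.} {\it Let $s^*<s<n/2$. There are $\vp\in H^s$ and $f\in C^\infty$, compactly supported in $(t,x)$ and with $f$ and $\p_uf$ bounded, such that (1.1) has no solution in $C([-T,T],L^{p_0})$ for any $T>0$.}

\hd{Proof.} Let $\delta=(n-1)(\f12-\f1{p_0})-\Gamma_0>0$. We use finite propagation speed: for $0<\tau<t$, the kernel of $\G(t,\tau)$ is supported in $|x|\le\phi(t)\le t^k$.

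\hd{Step 1. A focusing wave.} For large $N$, let $\theta=\f14$ if $\Gamma_0=1$, and $\theta=N^{-\ka}$ otherwise. Put $A=N^{-\ka-\g}(N\theta^k)^{-\g}$, so that $\theta A\sim N^{-\Gamma_0}$. Take
$$\zeta=\cos(Nx_1)\psi_1(x_1)\psi_2(Nx'),\qquad x=(x_1,x'),$$
with nonnegative bump functions $\psi_1,\psi_2$, so that $\zeta$ is supported in $B(0,1)$. Let $\Psi(\tau)=\G(1,\tau)\zeta$, which is supported in $B(0,2)$. We claim that, for some $H\sim AN^{-(n-1)/2}$,
\begin{equation}
\|\Psi(\tau)\|_\infty\le H\quad(\theta/2\le\tau\le3\theta),\qquad\int_\theta^{2\theta}\|\Psi(\tau)\|_2^2d\tau\gtrsim\theta H^2.\tag{6.1}
\end{equation}

In the Fourier integral for $\Psi$, the region where $|\xi_1|\notin[N/2,2N]$ contributes $O(N^{-L})$. For the other $\xi_1$, substitute $\xi'=|\xi_1|\xi''$. By (2.2), the $\xi'$ integral is a sum of terms
$$A\int_{\R^{n-1}}e^{i|\xi_1|(x'\cdot\xi''+c\jb{\xi''})}b(\xi'')d\xi'',$$
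with $|c|\sim1$ and $b$ bounded in the Schwartz space. The Hessian of $\jb{\xi''}$ is nondegenerate, with a polynomially bounded inverse. So stationary phase bounds each term by $CAN^{-(n-1)/2}$. Integrating against $|\hat\psi_1(\xi_1\mp N)|$ gives the first estimate in (6.1).

By (2.1) and Lemma 2.1(ii), the square of the symbol of $\G(1,\tau)$ has integral $\gtrsim\theta A^2$ over $[\theta,2\theta]$ when $N\le|\xi|\le2N$. The integral of $|\hat\zeta|^2$ over this annulus is $\gtrsim N^{1-n}$. Plancherel's theorem gives the second estimate.

Define $g^{(N)}=\eta(\tau/\theta)\Psi/H$, where $\eta\in C_0^\infty((\f12,3))$, $0\le\eta\le1$ and $\eta=1$ on $[1,2]$. Then $|g^{(N)}|\le1$ and $g^{(N)}\Psi\ge0$.

\hd{Step 2. The data.} Let $\vp=\chi(x)|x|^{-\al/2}\in H^s$, with $\chi$ as in \S5. The Cauchy data of $S\vp$ are $\vp$ and $\la'(0)|D|^\ka\vp$, both smooth for $x\ne0$. So $S\vp$ is smooth in $\{t\ge0\}$ near each point $(0,x)$ with $x\ne0$.

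Choose $x_j\to0$ and $t_j\downarrow0$ such that the balls $B_j=B(x_j,3t_j^k)$ are disjoint and $S\vp\ge j+3$ on $[0,t_j]\times B_j$. Then choose $N_j$ so large that $t_j^{2+k\al}N_j^\delta\ge j$. Let $\chi_1$ be a smooth nondecreasing function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
$$g_j(t,x)=g^{(N_j)}\Big(\f t{t_j},\f{x-x_j}{t_j^k}\Big),\qquad f(t,x,u)=\sum_{j\ge1}g_j(t,x)\chi_1(u-j).$$
The sum is finite when $u$ is bounded above, and the $g_j$ have disjoint supports. So $f$ has the stated properties.

\hd{Step 3. The contradiction.} Suppose that $u\in C([-T,T],L^{p_0})$ is a solution. Put $F=f(t,x,u)$, $w=\G F$ and $h=u-S\vp-w$. Then $\cL h=0$ and $h(0)=0$. Also $h(-T)\in L^{p_0}$, since $w=0$ for $t\le0$. Solving the ordinary differential equation for $\hat h$ gives
$$h(t)=\f{\o(t|D|^\ka)}{\o(-T|D|^\ka)}h(-T).$$
This multiplier is smooth, because $|\xi|^{-\ka}\o(t|\xi|^\ka)$ is an entire function of $|\xi|^2$ and $\o\ne0$ on $(-\infty,0)$. By Lemma 2.1 it tends to $0$ in the Schwartz space as $t\downarrow0$. Hence $h(t)\to0$ in $L^{p_0}\cap L^\infty$.

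Consequently $\|w(t_j)\|_{p_0}$ is bounded. Moreover, for large $j$ we have $F=g_j$ at all points of $[0,t_j]\times B_j$ where $w\ge-1$.

Since $|F|\le1$ and the symbol of $\G(t,\tau)$ is $O(t)$, finite propagation speed gives
$$\|w(t)\|_{L^2(B(x_j,2t_j^k))}\ls t_j^{2+kn/2}\qquad(0\le t\le t_j).$$
So in the rescaled variables, the part of $B(0,2)$ where $w<-1$ has measure $O(t_j^4)$ at each time. Let $\zeta_j(x)=\zeta((x-x_j)/t_j^k)$, with $N=N_j$. In the rescaled variables $F\Psi\ge0$ everywhere. Thus (6.1) yields, for large $j$,
$$\jb{w(t_j),\zeta_j}\ge t_j^{2+kn}H^{-1}(c\theta H^2-Ct_j^4\theta H^2)\gtrsim t_j^{2+kn}N_j^{-\Gamma_0-\f{n-1}2}.$$
On the other hand, $\|\zeta_j\|_{p_0'}\ls(t_j^{kn}N_j^{1-n})^{1/p_0'}$. Therefore $\|w(t_j)\|_{p_0}\gtrsim t_j^{2+k\al}N_j^\delta\ge j$, a contradiction. \eop

\section{Proof of Theorem 1.1}
(i) If $0\le s\le\ka$, then $s>s_*$ by Lemma 3.3. So Theorem 1.2 applies under (1.2) alone, and $H^s\subset L^{p_0}$ gives the conclusion. If $s>\ka$, apply Theorem 4.1.

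(ii) If $s<s_c$, apply Theorem 1.3 to $f=-\chi(x)(1+u^2)^{\mu/2}$. If $s>s^*$, apply Theorem 6.1. \eop

\end{document}
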